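\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\UU}{\overline{\mathcal U}{}}
\newcommand{\dH}{\dot H{}}
\newcommand{\lH}{\text{\d{$H$}}{}}
\newcommand{\oH}{\overline H{}}
\newcommand{\uH}{\underline H{}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Resolutivity at the Martin boundary]
{A short proof of the resolutivity theorem at the Martin boundary of a fine domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

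\begin{abstract}
We show by a convexity argument that the upper Perron--Wiener--Brelot envelope
of any function on the Martin boundary of a fine domain is its upper integral
with respect to harmonic measure. This gives a short proof of the resolutivity
theorem of El Kadiri and Fuglede, and corrects its statement on a polar set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fine potential theory, founded by Fuglede \cite{F1}, deals with harmonic and
superharmonic functions on a set $U\subset\RR^n$, $n\ge2$, which is open and
connected only in Cartan's fine topology. El Kadiri \cite{El} found that the
cone $\cS(U)$ of positive finely superharmonic functions on $U$ has a compact
base. By embedding $U$ in that base, El Kadiri and Fuglede \cite{EF1} obtained
a Martin compactification $\overline U=U\cup\Delta(U)$ and a Riesz--Martin
kernel $K$. Each finely harmonic function $h>0$ then has the form
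$\int K(.,Y)\,d\mu_h(Y)$ for a canonical measure $\mu_h$ on $\Delta(U)$.

In \cite{EF3} the same authors treated the Dirichlet problem at $\Delta(U)$ by
the Perron--Wiener--Brelot (PWB) method. Their main result
\cite[Theorem 3.13]{EF3} states that a function $f$ on $\Delta(U)$ is
$h$-resolutive if and only if $fK(x,.)$ is $\mu_h$-integrable for quasievery
$x\in U$. It adds that integrability then holds for every $x$, and that the
solution is $\frac1h\int f(Y)K(.,Y)\,d\mu_h(Y)$. For Euclidean domains this
goes back to Brelot \cite{Br2}, cf.\ \cite[1.VIII.8, 1.XII.10]{Do}. The proof in
\cite{EF3}, the only one known to us for fine domains, draws on the theory of
sweeping on boundary sets and on the minimal-fine minimum principle, both
developed in \cite{EF2}. It proceeds through a calculus of null sets and of PWB
envelopes, the lattice of quasiresolutive functions, and a Stone--Weierstrass
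and monotone class argument for measurability.

None of these tools is used in the proof given here. We show that the infimum
of the upper PWB$^h$-class of an \emph{arbitrary} function $f$ is, at
\emph{every} point, the upper integral of $f$ (Theorem \ref{thm:upper}). The
decisive step is Lemma \ref{lem:key}, which comes down to the fact that a point
cannot belong to two disjoint convex sets. The resolutivity theorem
(Theorem \ref{thm:main}) is then read off from the formula in
Section \ref{sec4}, and two variants are derived in Section \ref{sec5}.

The formula also shows that the statement in \cite{EF3} cannot be proved word
for word, because two of its clauses can fail on a polar set. A resolutive
function need not be integrable for every $x$. And for $f$ unbounded on both
sides, integrability quasieverywhere makes the regularized upper and lower
solutions agree quasieverywhere, but not always everywhere. Both failures occur
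in Example \ref{ex}. We prove the equivalence with quasiresolutivity (which
\cite{EF3} identifies with resolutivity), we prove the integral formula at every
point where the integral has a meaning, and we determine the solutions at all
remaining points. The original wording follows for every pair $(U,h)$ for which
it is true (Corollary \ref{cor:verbatim}).

Several ideas are borrowed. Lemma \ref{lem:cone} is a special case of
\cite[Proposition 2.13]{EF2}, and the short proof we include follows the one
given there. Localizing a minimal function by means of its extremality is
classical in Martin's theory, cf.\ \cite{Na} and \cite[Proposition 2.14]{EF2};
our change is to apply convexity to whole pieces of $\mu_h$, which removes the
need for minimal thinness and for integrating swept functions. The passage from
continuous to arbitrary boundary functions through semicontinuous ones is
Brelot's \cite{Br1}, cf.\ \cite[Section 14]{F1} for the fine boundary.

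\medskip
{\bf Notations}: As in \cite{EF1}, where $\overline U$ is constructed, $U$ is a
regular fine domain in a Greenian domain of $\RR^n$. Positive means $\ge0$, and
q.e.\ means off a polar set. The cone $\cS(U)$ carries the natural topology,
which is metrizable and induced by a locally convex space. We fix a compact base
$B=\{\Phi=1\}$, with $\Phi$ a continuous affine form. A point $y\in U$ is
identified with the multiple of the fine Green function $G_U(.,y)$ lying in $B$.
Then $\overline U$ is the closure of $U$ in $B$,
$\Delta(U)=\overline U\setminus U$, and $K(x,Y)=Y(x)$. Closures and other
topological notions refer to $B$ or $\overline U$ unless they are called fine.
Measures are positive and finite, and $K\lambda=\int K(.,Y)\,d\lambda(Y)$. For
$A\subset U$ and $u\in\cS(U)$ we put
$R_u^A=\inf\{v\in\cS(U):v\ge u\text{ on }A\}$. Statements and numbers quoted
from \cite{EF1,EF2,EF3} are those of the arXiv versions.

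\section{Reduced functions near $\Delta(U)$}\label{sec2}

We use the following facts about fine domains and the construction of
$\overline U$.

\smallskip
(A) Finely hyperharmonic functions are finely continuous, and they are stable
under sums and increasing limits. On $U$, such a function is either
$\equiv+\infty$ or finite q.e., and every nonzero member of $\cS(U)$ is strictly
positive. Polar sets have no finely interior points. The limit of a decreasing
sequence of positive finely harmonic functions on a finely open set is finely
harmonic. See \cite[Sections 9--12]{F1} and \cite[Theorem 2.6]{EF1}.

(B) If $A\subset U$ is finely open and $u\in\cS(U)$ is finite, then $R_u^A$
belongs to $\cS(U)$, equals $u$ on $A$, and is finely harmonic on every finely
open subset of $U\setminus A$. See \cite[Section 11]{F1} and
\cite[Lemma 2.4]{EF1}.

(C) A monotone sequence in $\cS(U)$ whose pointwise limit belongs to $\cS(U)$
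converges to it in the natural topology \cite[Theorem 2.12, Corollary 2.13]{EF1}.
Open subsets of $\overline U$ meet $U$ in finely open sets, and $U$ is the union
of an increasing sequence of finely open sets $V_k$ whose compact closures
$L_k=\overline V_k$ lie in $U$. (Take finite unions of the sets constructed in
\cite[Section 3]{EF1} and recalled in \cite[Lemma 2.1]{EF2}.)

(D) For a probability measure $\lambda$ on $\overline U$, the function
$K\lambda$ is the barycenter of $\lambda$ in $B$. Every $u\in\cS(U)$ equals
$K\mu_u$ for a unique measure $\mu_u$ on $\overline U$ carried by the extreme
points of $B$. If $u$ is finely harmonic then $\mu_u$ is carried by $\Delta(U)$.
See \cite[Theorems 2.17, 2.19 and Section 3]{EF1}.

(E) The fine potentials, that is, the members of $\cS(U)$ all of whose finely
subharmonic minorants are $\le0$, are the functions $K\lambda$ with $\lambda$
carried by $U$ \cite[Theorems 2.18, 2.20]{EF1}. The measure $\mu_p$ of a fine
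potential $p$ does not charge a finely open set on which $p$ is finely harmonic.
This is the local character of the Riesz measure, see \cite{F2} and
\cite[Proposition 2.12]{EF2}.
\smallskip

For a closed set $F\subset\overline U$ let $\Gamma(F)$ consist of all $K\lambda$
with $\lambda$ carried by $F$. The barycenters of the probability measures on
$F$ form the closed convex hull $Q$ of $F$, and by Milman's theorem the extreme
points of $Q$ lie in $F$ \cite[Propositions 1.2, 1.5]{Ph}. Thus $\Gamma(F)$ is
the cone generated by the compact set $Q\subset B$, and so it is closed in
$\cS(U)$.

From now on $h>0$ is a fixed finely harmonic function on $U$. If $g$ is a Borel
function with $0\le g\le c<+\infty$, then $K(g\mu_h)$ and $K((c-g)\mu_h)$ are
members of $\cS(U)$ with sum $ch$. Hence $K(g\mu_h)$ is finely harmonic, and its
measure is $g\mu_h$. The uniqueness in (D), applied to $u=v+(u-v)$, also gives
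\begin{equation}\label{eq:order}
\mu_v\le\mu_u\quad\text{if $u,v$ are finely harmonic on $U$ and $0\le v\le u$.}
\end{equation}

\begin{lemma}\label{lem:cone}
If $A\subset U$ is finely open and $u\in\cS(U)$ is finite, then
$R_u^A\in\Gamma(\overline A)$.
\end{lemma}

\begin{proof}
Take a finite fine potential $p>0$, say $G_U(.,y)\wedge1$. By (B),
$p_j=R_{u\wedge jp}^A$ is a fine potential which is finely harmonic on
$U\setminus\overline A$. So $p_j\in\Gamma(\overline A)$ by (E). The sequence
$(p_j)$ increases to a member of $\cS(U)$ which is $\le R_u^A$ and equals $u$ on
$A$, hence to $R_u^A$. Now use (C) and the closedness of $\Gamma(\overline A)$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $W\subset\overline U$ be open, and put $A_k=(W\cap U)\setminus L_k$. Then
$$
\lim_{k\to\infty}R_h^{A_k}\le K(1_{\overline W}\,\mu_h)\quad\text{on }U.
$$
\end{lemma}

\begin{proof}
The sets $A_k$ are finely open and decrease. For finite $u\in\cS(U)$ write
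$Tu=\lim_kR_u^{A_k}$. Clearly $Tu\le u$, and $T$ is subadditive. For $k\ge m$
the function $R_u^{A_k}$ is finely harmonic on $V_m$, so $Tu$ is finely harmonic
on $U$. By Lemma \ref{lem:cone} and (C) we have $Tu\in\Gamma(\overline W)$.

Let $Q$ be the closed convex hull of $\overline W$, and let $D\subset B$ be any
closed convex set disjoint from $Q$. Split $h=h_1+h_2$, where
$$
h_1=K(1_D\,\mu_h),\qquad h_2=K(1_{B\setminus D}\,\mu_h).
$$
By \eqref{eq:order} the measure of $Th_1$ is carried by $D$. If $Th_1$ were not
$0$, the point $Th_1/\Phi(Th_1)$ would therefore lie in $D$. It would also lie
in $Q$, because $Th_1\in\Gamma(\overline W)$. Thus $Th_1=0$. It follows that
$Th\le Th_1+Th_2\le h_2$, and so $\mu_{Th}(D)=0$ by \eqref{eq:order}.

Every point of $B\setminus Q$ has such a set $D$ as a neighborhood in $B$, and
countably many of these neighborhoods cover $B\setminus Q$. Hence $\mu_{Th}$ is
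carried by the extreme points of $B$ that belong to $Q$. These lie in
$\overline W$ by Milman's theorem. Since $\mu_{Th}\le\mu_h$, we conclude that
$\mu_{Th}\le1_{\overline W}\,\mu_h$.
\end{proof}

\section{The upper PWB$^h$-class and the upper integral}\label{sec3}

Let $f:\Delta(U)\to\overline\RR$. Following \cite{EF3}, the upper PWB$^h$-class
$\UU_f^h$ consists of the lower bounded functions $u$ on $U$ such that $uh$ is
finely hyperharmonic and
$$
\liminf_{x\to Y,\,x\in U}u(x)\ge f(Y)\quad\text{for all }Y\in\Delta(U).
$$
The upper and lower envelopes are $\dH_f^h=\inf\UU_f^h$ and
$\lH_f^h=-\dH_{-f}^h$. Adding a real constant to $f$ adds the same constant to
both. For a function given on $\overline U$ these symbols refer to its
restriction to $\Delta(U)$.

For $x\in U$ we define the $h$-harmonic measure $\omega_x$ by
$$
d\omega_x(Y)=\frac{K(x,Y)}{h(x)}\,d\mu_h(Y).
$$
It is a probability measure carried by $\Delta(U)$. As $K>0$, it has the same
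null sets as $\mu_h$. Integrability of $f$ for $\omega_x$ is the same thing as
integrability of $fK(x,.)$ for $\mu_h$. The upper integral
$\int^*f\,d\omega_x$ is the infimum of $\int g\,d\omega_x$ over the lower bounded
Borel functions $g\ge f$. By the Vitali--Carath\'eodory theorem it suffices to
take l.s.c.\ functions $g:\overline U\to\,]-\infty,+\infty]$ with $g\ge f$ on
$\Delta(U)$.

\begin{lemma}\label{lem:min}
Every $u\in\UU_0^h$ is positive.
\end{lemma}

\begin{proof}
Let $\eps>0$, and choose $c>0$ with $u\ge-c$. The set $A=\{u<-\eps\}$ is finely
open, and $\overline A\subset U$ by the boundary condition. So $R_h^A$ is a fine
potential, by Lemma \ref{lem:cone} and (E). The finely hypoharmonic function
$-(u+\eps)h$ is $\le ch$ on $A$ and $\le0$ off $A$. It thus minorizes $cR_h^A$,
and hence is $\le0$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:cont}
If $\phi:\overline U\to\RR$ is continuous, then
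$\dH_\phi^h(x)\le\int\phi\,d\omega_x$ for all $x\in U$.
\end{lemma}

\begin{proof}
We may assume that $\phi\ge0$. Given $\eps>0$, only finitely many of the open
sets $W_j=\{\phi>j\eps\}$, $j=0,1,\dots$, are nonvoid, and
$$
\phi\le\eps\sum_j1_{W_j}\le\eps\sum_j1_{\overline W_j}\le\phi+\eps .
$$
The positive function
$$
u_k=\frac\eps h\sum_jR_h^{(W_j\cap U)\setminus L_k}
$$
is therefore $\ge\phi$ on $U\setminus L_k$. Since $\overline U\setminus L_k$ is
a neighborhood of $\Delta(U)$, we have $u_k\in\UU_\phi^h$. Lemma \ref{lem:key}
now gives
\[
\dH_\phi^h(x)\le\lim_ku_k(x)\le\eps\sum_j\omega_x(\overline W_j)
\le\int\phi\,d\omega_x+\eps.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $f:\Delta(U)\to\overline\RR$ and every $x\in U$,
$$
\dH_f^h(x)=\int^*f\,d\omega_x .
$$
\end{theorem}

\begin{proof}
Let $g:\overline U\to\,]-\infty,+\infty]$ be l.s.c.\ with $g\ge f$ on
$\Delta(U)$. Write $g=c+\sum_{j\ge1}\phi_j$ with $c\in\RR$ and continuous
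$\phi_j\ge0$. Given $\eps>0$, Lemma \ref{lem:cont} provides
$u_j\in\UU_{\phi_j}^h$ with $u_j(x)\le\int\phi_j\,d\omega_x+2^{-j}\eps$, and
$u_j\ge0$ by Lemma \ref{lem:min}. Then $c+\sum_ju_j$ belongs to $\UU_f^h$, and
its value at $x$ is at most $\int g\,d\omega_x+\eps$. This proves the inequality
`$\le$'.

Conversely, let $u\in\UU_f^h$. The function
$g(Y)=\liminf_{y\to Y,\,y\in U}u(y)$ is l.s.c.\ and lower bounded on
$\overline U$, and $g\ge f$ on $\Delta(U)$. Let $\phi\le g$ be real and
continuous on $\overline U$. For any $v\in\UU_{-\phi}^h$ we have
$u+v\in\UU_0^h$, so $u\ge-v$ by Lemma \ref{lem:min}. Hence, by
Lemma \ref{lem:cont},
$$
u(x)\ge-\dH_{-\phi}^h(x)\ge\int\phi\,d\omega_x .
$$
Letting $\phi$ increase to $g$ we get
$u(x)\ge\int g\,d\omega_x\ge\int^*f\,d\omega_x$.
\end{proof}

\section{$h$-resolutivity and integrability}\label{sec4}

Let $\oH_f^h$ be the greatest finely l.s.c.\ minorant of $\dH_f^h$, and put
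$\uH_f^h=-\oH_{-f}^h$. The following notions are those of
\cite[Definitions 3.1, 3.2]{EF3}.

\begin{definition}
We call $f$ \emph{$h$-resolutive} if $\oH_f^h=\uH_f^h$ everywhere on $U$, this
function being neither $\equiv+\infty$ nor $\equiv-\infty$. We call $f$
\emph{$h$-quasiresolutive} if $\oH_f^h$ and $\uH_f^h$ are finite and equal q.e.
\end{definition}

\begin{theorem}\label{thm:main}
For $f:\Delta(U)\to\overline\RR$ the following are equivalent, and they hold
whenever $f$ is $h$-resolutive:

{\rm(i)} $f$ is $h$-quasiresolutive.

{\rm(ii)} $fK(x,.)$ is $\mu_h$-integrable for quasievery $x\in U$.

{\rm(iii)} $fK(x,.)$ is $\mu_h$-integrable for some $x\in U$.

\noindent
Suppose that they hold, and let $Z_f$ be the polar set of points $x$ for which
both $f^+K(x,.)$ and $f^-K(x,.)$ have infinite integral. Then
\begin{equation}\label{eq:main}
\oH_f^h=\uH_f^h=\dH_f^h=\lH_f^h=\frac1h\int f(Y)K(.,Y)\,d\mu_h(Y)
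\end{equation}
everywhere on $U\setminus Z_f$. At a point $z\in Z_f$ we have
$\dH_f^h(z)=+\infty$ and $\lH_f^h(z)=-\infty$, while $\oH_f^h(z)$ and
$\uH_f^h(z)$ are, respectively, the fine lower and upper limits at $z$ of the
function \eqref{eq:main}.

Consequently, $f$ is $h$-resolutive if and only if {\rm(ii)} holds and the
function \eqref{eq:main} has a fine limit in $\overline\RR$ at each point of
$Z_f$. The latter condition is void if $f$ is bounded above or below.
\end{theorem}

\begin{proof}
For arbitrary $f$ choose a Borel function $f^*\ge f$ which is $\mu_h$-a.e.\ below
every other Borel majorant of $f$. (Take the infimum of a sequence of Borel
majorants $g$ minimizing $\int\arctan g\,d\mu_h$.) Put
$$
a(x)=\int(f^*)^+\,d\omega_x,\qquad b(x)=\int(f^*)^-\,d\omega_x .
$$
By truncation, $ah$ and $bh$ are increasing limits of finely harmonic functions.
So by (A) each of $a,b$ is finely continuous, and is either $\equiv+\infty$ or
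finite q.e. Since $\int^*f\,d\omega_x=\inf_j\int f^*\vee(-j)\,d\omega_x$,
Theorem \ref{thm:upper} says that $\dH_f^h=+\infty$ on $\{a=+\infty\}$ and
$\dH_f^h=a-b$ elsewhere. On the finely open set $\{a\wedge b<+\infty\}$ the
function $a-b$ is finely continuous, and regularization does not change it. Thus
\begin{equation}\label{eq:ab}
\begin{aligned}
\oH_f^h=\dH_f^h&=a-b&&\text{on }\{a\wedge b<+\infty\},\\
\dH_f^h&=+\infty&&\text{on }\{a=b=+\infty\}.
\end{aligned}
\end{equation}
If $a\equiv+\infty$, then $\oH_f^h\equiv+\infty$. If $a$ is finite q.e.\ and
$b\equiv+\infty$, then $\dH_f^h=-\infty$ on a finely dense set, so
$\oH_f^h\equiv-\infty$. In the only remaining case, $\oH_f^h$ is finite and equal
to $\dH_f^h$ q.e.

Let $f$ be $h$-resolutive or $h$-quasiresolutive. Then both $f$ and $-f$ fall
under this last case. Hence for quasievery $x$ the numbers
$\int^*f\,d\omega_x$ and $-\int^*(-f)\,d\omega_x$ are finite and equal. This
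means that $f$ is $\omega_x$-integrable, so (ii) holds. Clearly (ii) implies
(iii).

Assume (iii). Then $f$ is $\mu_h$-measurable, so that $f^*=f$ and $(-f)^*=-f$
$\mu_h$-a.e. The functions $a$ and $b$ are finite at one point, hence q.e., and
$Z_f=\{a=b=+\infty\}$ is polar. Applying \eqref{eq:ab} to $f$ and to $-f$ we
obtain \eqref{eq:main}, hence (i), and also the values of $\dH_f^h$ and
$\lH_f^h$ on $Z_f$. Finally, for $z\in Z_f$ and $N$ ranging over the fine
neighborhoods of $z$,
$$
\oH_f^h(z)=\sup_N\,\inf_N\dH_f^h=\sup_N\,\inf_{N\setminus Z_f}(a-b),
$$
and symmetrically for $\uH_f^h(z)$. The last assertions follow at once.
\end{proof}

\begin{cor}\label{cor:verbatim}
For a given pair $(U,h)$, the statement of \cite[Theorem 3.13]{EF3} holds word
for word if and only if the class of $\omega_x$-integrable functions does not
depend on $x$. This is so when $U$ is Euclidean open.
\end{cor}

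\begin{proof}
If the class does not depend on $x$, then (ii) gives integrability at every
point and $Z_f=\varnothing$, and Theorem \ref{thm:main} becomes the statement in
question. Conversely, that statement together with (iii)$\Rightarrow$(ii) leads
from integrability at one point to integrability at all points. In the Euclidean
case Harnack's inequality gives $\omega_x\le C(x,x')\,\omega_{x'}$.
\end{proof}

The exceptional points in Theorem \ref{thm:main} do occur. Part (a) of the next
example is a variant of \cite[Example 2.1]{EF3}.

\begin{example}\label{ex}
In $\RR^3$ let $z_j=(4^{-j},0,0)$ for $j\ge1$, and let $E$ be the union of the
disjoint closed balls with centers $z_j$ and radii $8^{-j}$. By Wiener's
criterion $E$ is thin at $0$. Hence $U=\RR^3\setminus E$, which consists of a
Euclidean domain and the point $0$, is a regular fine domain. Take $h=1$. The
functions $u_j(x)=|z_j|/|x-z_j|$ are finely harmonic on $U$, with $0<u_j\le2^j$.
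By \eqref{eq:order} and the Radon--Nikod\'ym theorem,
$u_j(x)=\int f_j\,d\omega_x$ for certain bounded Borel functions $f_j\ge0$.

(a) Let $f=\sum_jf_j$. Then $\int f\,d\omega_x=\sum_ju_j(x)$ is finite for
$x\ne0$ and infinite for $x=0$. By Theorem \ref{thm:main} the positive function
$f$ is $h$-resolutive, although $fK(0,.)$ is not $\mu_h$-integrable.

(b) Let $g=\sum_j(-1)^jf_j$ where $f<+\infty$, and $g=0$ elsewhere. Since
$|g|\le f$, the function $g$ satisfies (ii), and
$\dH_g^h=\lH_g^h=w:=\sum_j(-1)^ju_j$ on $U\setminus\{0\}$. Fix
$0<\delta\le1/4$, and let $D_j$ be the open ball with center $z_j$ and radius
$\delta|z_j|$. On $D_j\cap U$ we have $\frac34|z_j|<|x|<\frac54|z_j|$, whence
$$
u_j>1/\delta,\qquad |u_i-1|\le2\cdot4^{i-j}\ \ (i<j),\qquad
u_i\le2\cdot4^{j-i}\ \ (i>j).
$$
As $|\sum_{i<j}(-1)^i|\le1$, this gives $(-1)^jw>1/\delta-3$ there. By Wiener's
criterion, neither the union of the $D_j$ with $j$ even nor the union of those
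with $j$ odd is thin at $0$. So every fine neighborhood of $0$ in $U$ meets both.
Since $\delta$ is arbitrary, $\oH_g^h(0)=-\infty$ and $\uH_g^h(0)=+\infty$. Thus
$g$ is $h$-quasiresolutive but not $h$-resolutive.
\end{example}

\section{Two variants of $h$-resolutivity}\label{sec5}

In \cite[Section 4]{EF3} a function $f$ is termed $h$-dot-resolutive when
$\dH_f^h=\lH_f^h$ on $U$, this function being neither $\equiv+\infty$ nor
$\equiv-\infty$.

\begin{cor}
A function $f:\Delta(U)\to\overline\RR$ is $h$-dot-resolutive if and only if
$fK(x,.)$ is $\mu_h$-integrable for quasievery $x$ and $Z_f=\varnothing$.
\end{cor}

\begin{proof}
Let $f$ be $h$-dot-resolutive. By \eqref{eq:ab}, $\dH_f^h\not\equiv+\infty$
forces $a$ to be finite q.e., so $\dH_f^h<+\infty$ q.e. Likewise
$\lH_f^h>-\infty$ q.e. The two envelopes are thus finite and equal q.e., and
(ii) follows from Theorem \ref{thm:upper}. The rest is contained in
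Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
One may instead impose the boundary condition only at the minimal points of
$\Delta(U)$, along the minimal-fine filters, as in \cite[Theorem 3.15]{EF3}.
Here we need two further results. These filters are finer than the natural ones
\cite[Proposition 3.5]{EF2}. And for $v\in\cS(U)$ the quotient $v/h$ has the
minimal-fine limit $d\mu_v/d\mu_h$ at $\mu_h$-almost every point, by the
Fatou--Na{\"\i}m--Doob theorem \cite[Theorem 4.5]{EF1}.

Extend $f$ by $0$ to the nonminimal points, which form a $\mu_h$-null set. By the
first result the new upper class contains $\UU_f^h$. Let $u\not\equiv+\infty$
belong to the new class. After adding a constant to $u$ and $f$ we may assume
that $u\ge0$. By the second result $g=d\mu_{uh}/d\mu_h\ge f$ $\mu_h$-a.e., and so
$$
u(x)\ge\int g\,d\omega_x\ge\int^*f\,d\omega_x=\dH_f^h(x).
$$
The two classes therefore have the same infimum, and Theorems \ref{thm:upper} and
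\ref{thm:main} hold unchanged for the minimal-fine problem.
\end{remark}

\end{document}
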